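# A short proof of the D'Agnolo–Schapira quantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Agnolo and Schapira proved that every Lagrangian submanifold of a complex symplectic manifold carries a simple, good deformation-quantization module, twisted by half-forms. We give a direct proof for the original analytic ring, with its growth condition. The gluing maps of the module are the solutions of a linear differential equation in $\hbar$. Uniqueness of solutions gives the cocycle condition, and Cauchy's inequalities give the growth condition. The same argument proves Kashiwara's contact version of the theorem.

## 1. Introduction

Let $\mathfrak X$ be a complex symplectic manifold and $\mathsf W_{\mathfrak X}$ its analytic deformation-quantization algebroid [PS]. The definitions are recalled in §2.

**Theorem A** ([DS, Theorem 9.1]). *Let $\Lambda\subset\mathfrak X$ be a Lagrangian submanifold. There is a module*
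$$\mathcal L\in\operatorname{Mod}\big(\mathsf W_{\mathfrak X}|_\Lambda\otimes_{\mathbb C}\mathbb C_{\sqrt{\Omega_\Lambda}}\big)$$
*which is simple along $\Lambda$ and good.*

**Previous proofs.** Kashiwara [K] stated the analogue for contact manifolds. D'Agnolo and Schapira [DS] first prove that analogue. They use the local classification of simple microdifferential modules [SKK] to obtain gluing maps up to scalars. They then identify the resulting 2-cocycle by the theory of symbols of simple sections. To deduce Theorem A, they construct a contactification of a neighbourhood of $\Lambda$.

The later treatments [DK2, GS] also pass through contactifications and microdifferential modules, and recent work such as [M] quotes [DS]. Baranovsky, Ginzburg, Kaledin and Pecharich [BGKP] take a different route in the algebraic setting. They decide which line bundles on $\Lambda$ can be quantized, using Harish-Chandra torsors and the period map. Their result, like the related results [BC, NT, P], is formal in $\hbar$ and does not give the growth condition. The simplest earlier proof of Theorem A that I know is that of [DS].

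**What is new.** The contribution is the proof, which gives a formula for the gluing maps. Choose Darboux charts with values in $T^*\Lambda$ that are the identity on $\Lambda$. Each quantized transition map $\Phi$ then changes the Euler operator $\theta$, whose commutator action is $\hbar\partial_\hbar$, by a term $R=O(\hbar)$. We glue copies of the standard module of the zero section by the solution of
$$\hbar\partial_\hbar U=-RU,\qquad U|_{\hbar=0}=1 .$$

The proof of Theorem A uses the definitions and basic facts of §2, local Darboux coordinates, and Cauchy's inequalities. It uses no classification of simple modules, no symbols of sections, no obstruction class, no global contactification and no contact theorem. It occupies §§3–6. Section 7, which is not needed for Theorem A, treats the contact case.

Several ingredients have precedents.

- Controlling subprincipal terms by the formal adjoint is classical, and is used in [DS].
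- The derivation in $\hbar$ appears as a structure on $\mathsf W_{\mathfrak X}$ in [DK2, Appendix], and connections in $\hbar$ are central to [GS].
- A comparison with $\mathcal D_\Lambda[[\hbar]]$ appears in [KS, §7.1], where a simple module is assumed given.
- Our equation is a quantum analogue of the linearization of Euler-like vector fields (see [BLM]).
- The shrinking polydiscs of §5 are the usual device from proofs of the Cauchy–Kovalevskaya theorem.

## 2. Definitions

This section only recalls the objects in Theorem A; see [PS, S].

**Operators.** All rings of operators are twisted by half-forms, so the formal adjoint $*$ is intrinsic. In coordinates $x$ we trivialize half-forms by $\sqrt{dx}$.

Let $X$ be a complex manifold of dimension $n$, and let $(x,t;\xi,\tau)$ be coordinates on $T^*(X\times\mathbb C)$. The open set $\{\tau\ne0\}$ of $P^*(X\times \mathbb C)$ is $T^*X\times\mathbb C$, with coordinates $(x,u=\xi/\tau,t)$ and contact form $dt+u\,dx$. It carries the ring $\mathcal E$ of microdifferential operators. The operators commuting with $\partial_t$ form a sheaf of rings $\mathcal W_X$ on $T^*X$.

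Put $\hbar=\partial_t^{-1}$. Then $\mathcal W_X=\mathcal W_X(0)[\hbar^{-1}]$, and both rings are coherent. In coordinates, a section of $\mathcal W_X(0)$ is a series of holomorphic functions
$$P=\sum_{l\ge0}p_l(x,u)\hbar^l,\qquad |p_l|\le A^{l+1}\,l!\quad\text{locally, for some }A. \tag{1}$$
Its principal symbol is $\sigma_0(P)=p_0$. The symbol $u_a$ represents $\hbar\partial_a$, where $\partial_a=\partial/\partial x_a$. The product and adjoint are
$$PQ=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_u^\alpha P\cdot\partial_x^\alpha Q,\qquad 
P^*=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,(\partial_x^\alpha\partial_u^\alpha P)(x,u,-\hbar). \tag{2}$$

**The algebroid.** A symplectic transformation $\varphi:(x,u)\mapsto(x',u')$ lifts locally to a contact transformation
$$(x,u,t)\mapsto(x',u',t+g(x,u)),\qquad dg=u\,dx-u'dx'.$$
A *quantization* of $\varphi$ is a filtered isomorphism $\Phi$ of the algebras $\mathcal E$ which acts on principal symbols by pullback along such a lift, commutes with $*$, and fixes $\partial_t$.

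Then $\Phi(t)-t$ commutes with $\partial_t$, so it lies in $\mathcal W_X(0)$; its principal symbol is $g$. Thus $\Phi$ restricts to the rings $\mathcal W_X$ and $\mathcal W_X[t]$. The translations $T_c:t\mapsto t+c$ are quantizations of the identity. They act trivially on $\mathcal W_X$, and on $\mathcal W_X[t]$ they commute with all quantizations.

The definition of $\mathsf W_{\mathfrak X}$ rests on two facts ([PS]; see the summary in [DK1, §3]):

- Quantizations exist locally.
- Every quantization of the identity is locally $\operatorname{Ad}(Q)T_c$, for a unique $c\in\mathbb C$ and a unique $Q\in\mathcal W_X(0)$ with $\sigma_0(Q)=1$ and $QQ^*=1$.

Cover $\mathfrak X$ by Darboux charts, with rings $\mathcal W_i$, and choose quantizations $\Phi_{ij}$ of the transition maps. The second fact gives
$$\Phi_{ij}\Phi_{jk}=\operatorname{Ad}(Q_{ijk})\,T_{c_{ijk}}\,\Phi_{ik},\qquad \sigma_0(Q_{ijk})=1. \tag{3}$$
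The algebroid $\mathsf W_{\mathfrak X}$ is defined by the descent datum $(\mathcal W_i,\Phi_{ij},Q_{ijk})$. The presentation in [DS, §9] is of this form, with $c_{ijk}=0$.

We are free to refine the cover and to change charts. Indeed, conjugating by quantizations of the changes of chart gives an isomorphic filtered datum of the same form.

**Twisted modules.** Let $V_i$ be the intersection of the $i$-th chart with $\Lambda$. We may assume that $V_i$ has coordinates, with volume form $\omega_i$, and that $\omega_j/\omega_i$ has a square root $s_{ij}$ on $V_{ij}$. Then $s_{ij}s_{jk}=\varepsilon_{ijk}s_{ik}$ with $\varepsilon_{ijk}=\pm1$.

A module over $\mathsf W_{\mathfrak X}|_\Lambda\otimes\mathbb C_{\sqrt{\Omega_\Lambda}}$ is a family of $\mathcal W_i|_{V_i}$-modules $\mathcal L_i$, with sheaf isomorphisms $G_{ij}:\mathcal L_j\to\mathcal L_i$ on $V_{ij}$ such that
$$G_{ij}P=\Phi_{ij}(P)\,G_{ij}\quad(P\in\mathcal W_j),\qquad G_{ij}G_{jk}=\varepsilon_{ijk}\,Q_{ijk}\,G_{ik}. \tag{4}$$
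In the notation of [DS], $G_{ij}=\xi_{ji}^{-1}$.

A *lattice* $\mathcal L(0)$ is a family of coherent $\mathcal W_i(0)$-submodules which generate the $\mathcal L_i$ and correspond under the $G_{ij}$. A coherent module is *good* if it has a lattice on every relatively compact open set. It is *simple along $\Lambda$* if it locally has a lattice for which $\mathcal L(0)/\hbar\mathcal L(0)$ is an invertible $\mathcal O_\Lambda$-module. We shall construct one global lattice with this property.

## 3. Taylor expansion along the zero section

Take $X=\Lambda$. Write $\mathcal W$ for the restriction of $\mathcal W_\Lambda$ to the zero section, and $\mathcal D\subset\mathcal W$ for the ring of differential operators on half-forms on $\Lambda$.

In coordinates, expand a symbol in powers of $u$ and substitute $u=\hbar\partial$:
$$\sum_{l,\alpha}p_{l\alpha}(x)\,u^\alpha\hbar^l\ \longmapsto\ \sum_k\hbar^k\sum_{l+|\alpha|=k}p_{l\alpha}(x)\,\partial^\alpha . \tag{5}$$
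The inner sums are finite, and the product (2) is Leibniz's rule. So (5) is an injective ring homomorphism $\mathcal W\to\mathcal D((\hbar))$.

**Lemma 1.** *The map (5) is the only ring homomorphism $\mathcal W\to\mathcal D((\hbar))$ which is the identity on $\mathcal D[\hbar^{\pm1}]$ and sends $\mathcal W(0)$ into $\mathcal D[[\hbar]]$. In particular, it does not depend on the coordinates.*

*Proof.* By (2), right multiplication by $u^\alpha\hbar^l=\hbar^{l+|\alpha|}\partial^\alpha$ is ordinary multiplication of symbols. Apply Taylor's formula in $(u,\hbar)$; the remainders satisfy (1) by Cauchy's inequalities. For every $N$ we get
$$\mathcal W=\mathcal D[\hbar^{\pm1}]+\hbar^N\,\mathcal W(0)\,\mathcal D .$$
Hence two such homomorphisms agree modulo $\hbar^N\mathcal D[[\hbar]]$ for every $N$. ∎

From now on we regard $\mathcal W$ as a subring of $\mathcal D((\hbar))$.

**The standard module.** In coordinates, let $M(0)\subset\mathcal O_\Lambda[[\hbar]]$ consist of the series satisfying the bound in (1), and let $M=M(0)[\hbar^{-1}]$. Setting $u=0$ identifies
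$$\mathcal W(0)\Big/\sum_a\mathcal W(0)u_a\ \simeq\ M(0).$$
So $M$ is a coherent $\mathcal W$-module with lattice $M(0)$, and $M(0)/\hbar M(0)=\mathcal O_\Lambda$. By (2), $\mathcal W$ acts on $M\subset\mathcal O_\Lambda((\hbar))$ through (5).

**The Euler operator.** Put
$$\theta=t\partial_t+\tfrac12,\qquad\text{so that}\quad\theta^*=-\theta .$$
On symbols of elements of $\mathcal W$, the commutator $[\theta,\cdot\,]$ is $\hbar\partial_\hbar+\sum u_a\partial_{u_a}$. Under (5) it becomes $\hbar\partial_\hbar$. Therefore $\mathcal W[t]=\mathcal W[\theta]$ is a subring of $\mathcal D((\hbar))[\theta]$, where $\theta$ is adjoined with the rule
$$[\theta,P]=\hbar\partial_\hbar P\qquad(P\in\mathcal D((\hbar))).$$

## 4. The differential equation

Let $\Phi$ be a quantization of a symplectic transformation $\varphi$ of $T^*\Lambda$, defined near an open subset $V$ of the zero section. Call $\Phi$ *normalized* if $\varphi$ is the identity on $V$ and $g|_V=0$. Products and inverses of normalized quantizations are normalized. They act as automorphisms of $\mathcal W[\theta]|_V$.

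**Lemma 2.** *If $\Phi$ is normalized, then $\Phi(P)-P\in\hbar\mathcal D[[\hbar]]$ for $P=\theta$ and for all $P\in\mathcal D$.*

*Proof.* It suffices to treat $P=f(x)$, $\partial_a$ and $\theta$. We have $x'=x+O(u)$ and $u'=O(u)$. So $\Phi(f)-f\in\mathcal W(0)$ has principal symbol $f(x')-f(x)=O(u)$, and the claim for $f$ follows from (5).

For $P=\partial_a$ or $P=\theta$, the difference $S=\Phi(P)-P$ lies in $\hbar^{-1}\mathcal W(0)$. Write
$$S=\hbar^{-1}v_0(x,u)+v_1(x,u)+\cdots,$$
where $v_0=u'_a-u_a$ in the first case and $v_0=g$ in the second.

In both cases $v_0=O(u^2)$. In the first, the Poisson relation $\{u_a',x_b'\}=\delta_{ab}$ reads $\partial u'_a/\partial u_b=\delta_{ab}$ on $u=0$. In the second, both $g$ and $dg=u\,dx-u'dx'$ vanish at every point of $u=0$.

Since $P^*=-P$ and $\Phi$ commutes with $*$, we have $S^*=-S$. By (2) this gives
$$2v_1=\sum_b\partial_{x_b}\partial_{u_b}v_0=O(u).$$
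So only positive powers of $\hbar$ occur in the expansion (5) of $S$. ∎

**Proposition 3.** *If $\Phi$ is normalized, there is a unique $U\in1+\hbar\mathcal D[[\hbar]]$ on $V$ with $\Phi(\theta)=U\theta U^{-1}$. It satisfies*
$$\Phi(P)=UPU^{-1}\qquad\text{for all }P\in\mathcal W[\theta].$$

*Proof.* By Lemma 2, $\Phi(\theta)=\theta+R$ with $R=\sum_{k\ge1}\hbar^kR_k$ and $R_k\in\mathcal D$. The equation $(\theta+R)U=U\theta$ says that $\hbar\partial_\hbar U=-RU$. For $U=\sum\hbar^mU_m$ it becomes
$$U_0=1,\qquad m\,U_m=-\sum_{k=1}^mR_kU_{m-k}, \tag{6}$$
which has exactly one solution.

The homomorphism $\Psi(P)=U^{-1}\Phi(P)U$ fixes $\theta$ and $\hbar$. Let $D\in\mathcal D$. Since $D$ commutes with $\theta$, so does $\Psi(D)$; that is, $\Psi(D)$ does not depend on $\hbar$. By Lemma 2, $\Psi(D)\in D+\hbar\mathcal D[[\hbar]]$. Hence $\Psi(D)=D$.

Finally, $\Psi$ sends $\mathcal W(0)$ into $\mathcal D[[\hbar]]$. By Lemma 1, $\Psi$ is the identity on $\mathcal W$. ∎

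For example, take $n=1$ and $\varphi(x,u)=(x+u,u)$, quantized by $\Phi(x)=x+u$, $\Phi(u)=u$, $\Phi(t)=t-u^2/2$. Then $R=-\hbar\partial^2/2$ and $U=\exp(\hbar\partial^2/2)$. So $U$ need not belong to $\mathcal W$, and we must check that it respects the growth condition.

## 5. The growth condition

**Lemma 4.** *The series $U$ of Proposition 3 maps $M(0)$ bijectively onto itself.*

*Proof.* Since $U^{-1}$ is the series attached to $\Phi^{-1}$, it suffices to show that $UM(0)\subset M(0)$. Let $f=\sum f_m\hbar^m$ be a germ of $M(0)$ at $x=0$. As $R\in\hbar^{-1}\mathcal W(0)$, formula (5) gives
$$R_k=\sum_{l+|\alpha|=k+1}r_{l\alpha}(x)\,\partial^\alpha\qquad(l\ge0).$$
This sum has at most $(n+1)^{k+1}$ terms. By (1) and Cauchy's inequalities in $u$, there are $A\ge1$ and $0<\delta\le1$ such that
$$|r_{l\alpha}|\le A^{l+|\alpha|}\,l!,\qquad |f_m|\le A^{m+1}m!$$
on the polydisc of radius $2\delta$. Put $C=(2(n+1)A/\delta)^2$.

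Fix $N\ge1$. We bound the coefficient of $\hbar^N$ in $Uf$. For $0\le m\le N$, let $\|\cdot\|_m$ be the supremum norm on the polydisc of radius $2\delta-m\delta/N$.

Suppose $1\le k\le m\le N$ and $l+|\alpha|=k+1$. Then $l!\le(2N)^l$ and $\alpha!\le(2k)^{|\alpha|}$. For a holomorphic function $h$, Cauchy's inequalities give
$$\|\partial^\alpha h\|_m\le\alpha!\Big(\frac N{k\delta}\Big)^{|\alpha|}\|h\|_{m-k}\le\Big(\frac{2N}\delta\Big)^{|\alpha|}\|h\|_{m-k}.$$
Summing over the terms of $R_k$, we get
$$\|R_kh\|_m\le(\sqrt C\,N)^{k+1}\|h\|_{m-k}\le N\,(CN)^k\,\|h\|_{m-k}. \tag{7}$$

Put $\beta_m=(CN)^{-m}\|U_mh\|_m$. By (6) and (7),
$$\beta_m\le\frac Nm\,(\beta_0+\dots+\beta_{m-1}).$$
By induction on $m$,
$$\beta_0+\dots+\beta_m\le\beta_0\prod_{k=1}^m\Big(1+\frac Nk\Big)=\binom{N+m}m\beta_0\le4^N\|h\|_0 .$$

Now take $h=f_{N-m}$, for which $\|h\|_0\le A(CN)^{N-m}$. We obtain $\|U_mf_{N-m}\|_m\le A(4CN)^N$. So on the polydisc of radius $\delta$, the coefficient of $\hbar^N$ in $Uf$ satisfies
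$$\Big|\sum_{m=0}^NU_mf_{N-m}\Big|\le A(N+1)(4CN)^N\le A\,(8eC)^N\,N!.$$
The constants $A$, $C$, $\delta$ do not depend on $N$, so $Uf\in M(0)$. ∎

## 6. Proof of Theorem A

**Choice of charts.** Near each point of $\Lambda$ there are Darboux coordinates in which $\Lambda=\{u=0\}$. Composing with a cotangent lift gives a chart with values in $T^*\Lambda$ which is the identity on $\Lambda$. We use such charts. Then $\mathcal W_i|_{V_i}=\mathcal W|_{V_i}$, and the transition maps are the identity on $V_{ij}$.

The function $g_{ij}$ attached to $\Phi_{ij}$ is locally constant on $V_{ij}$, since $dg_{ij}$ vanishes there. Composing $\Phi_{ij}$ with a translation, we make it normalized. This changes neither $\Phi_{ij}|_{\mathcal W}$ nor $Q_{ijk}$. Now apply (3) to $t$ and evaluate principal symbols at $u=t=0$. We find $c_{ijk}=0$, so
$$\Phi_{ij}\Phi_{jk}=\operatorname{Ad}(Q_{ijk})\,\Phi_{ik}\qquad\text{on }\mathcal W[\theta].$$

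**The cocycle condition.** Let $U_{ij}$ be the series attached to $\Phi_{ij}$ by Proposition 3. Both $U_{ij}U_{jk}$ and $Q_{ijk}U_{ik}$ conjugate $\theta$ to $\Phi_{ij}\Phi_{jk}(\theta)$. Both lie in $1+\hbar\mathcal D[[\hbar]]$, because $\sigma_0(Q_{ijk})=1$. By uniqueness in Proposition 3,
$$U_{ij}U_{jk}=Q_{ijk}U_{ik}. \tag{8}$$

**The module.** On $V_i$, let $\mathcal L_i=M\sqrt{\omega_i}$ be the standard module, with lattice $M(0)\sqrt{\omega_i}$. Consider the changes of trivialization
$$S_{ij}:\ f\sqrt{\omega_j}\longmapsto s_{ij}f\sqrt{\omega_i}\qquad(f\in\mathcal O_\Lambda((\hbar))).$$
They identify the lattices and satisfy $S_{ij}S_{jk}=\varepsilon_{ijk}S_{ik}$. They are $\mathcal D((\hbar))$-linear, because $\mathcal D$ is the ring of operators on half-forms. Define
$$G_{ij}=U_{ij}\,S_{ij}.$$

By Lemma 4, $G_{ij}$ is an isomorphism $\mathcal L_j\to\mathcal L_i$ which identifies the lattices. The first condition in (4) is Proposition 3, and the second follows from (8).

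We have thus defined a coherent twisted module $\mathcal L$ with a global lattice $\mathcal L(0)$, so $\mathcal L$ is good. Since $U_{ij}\equiv1$ modulo $\hbar$,
$$\mathcal L(0)/\hbar\mathcal L(0)=\sqrt{\Omega_\Lambda},$$
so $\mathcal L$ is simple along $\Lambda$. ∎

## 7. Complement: the contact case

Let $\mathfrak Y$ be a complex contact manifold. Kashiwara's algebroid $\mathsf E_{\mathfrak Y}$ [K] is defined by contact charts and $*$-preserving quantized contact transformations $\Phi_{ij}$. These satisfy $\Phi_{ij}\Phi_{jk}=\operatorname{Ad}(Q_{ijk})\Phi_{ik}$, with $Q_{ijk}$ of order $0$ and principal symbol $1$. Simple and good modules are defined as in §2.

**Theorem B** ([K]; [DS, Theorem 6.1]). *If $\Lambda\subset\mathfrak Y$ is a Legendrian submanifold, there is a good module over $\mathsf E_{\mathfrak Y}|_\Lambda\otimes\mathbb C_{\sqrt{\Omega_\Lambda}}$ which is simple along $\Lambda$.*

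*Proof.* We repeat the argument, expanding in $t$ as well as in $u$.

*Charts.* The preimage $\tilde\Lambda$ of $\Lambda$ in the symplectization is a $\mathbb C^\times$-bundle over $\Lambda$. Identify it with the punctured conormal bundle to the zero section of a line bundle $L\to\Lambda$. The local normal form for Legendrians, followed by a cotangent lift, gives homogeneous charts in $T^*L$ which are the identity on $\tilde\Lambda$. So each $\Phi=\Phi_{ij}$ is an automorphism of the restriction $\mathcal E$ of $\mathcal E_L$ to $\Lambda$.

Use coordinates $(x,t)$ on $L$ with $t$ linear on the fibres. The operator $\hbar=\partial_t^{-1}$ is now only local. But $\theta=t\partial_t+\frac12$ is global, being the Lie derivative along the Euler field of $L$.

*Taylor expansion.* Let $\mathcal E_k=\{P\in\mathcal E:[\theta,P]=kP\}$. A monomial $p(x)t^qu^\alpha\hbar^l$ lies in $\mathcal E_{q+|\alpha|+l}$, and locally $\mathcal E_k=\hbar^k\mathcal D[\theta]$. Expansion in $(t,u)$ embeds $\mathcal E$ in the ring $\mathcal B$ of formal series $\sum_{k\ge k_0}P_k$ with $P_k\in\mathcal E_k$. Taylor's formula gives, for every $N$,
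$$\mathcal E=\bigoplus_k\mathcal E_k+\sum_{k+m\ge N}\mathcal E_k\,\mathcal E(0)\,\mathcal E_m. \tag{9}$$
As in Lemma 1, the embedding is therefore the only homomorphism which fixes every $\mathcal E_k$ pointwise and sends $\mathcal E(0)$ into $\mathcal B_{\ge0}$.

*The equation.* We claim that $\Phi(P)-P\in\mathcal B_{>k}$ for $P\in\mathcal E_k$. It suffices to check generators. For $f(x)$ and $\hbar^{\pm1}$ the claim holds because $\Phi$ does not change principal symbols on $\tilde\Lambda$.

Let $P=\partial_a$ or $\theta$, and $S=\Phi(P)-P$. The symbol of $P$ vanishes on $\tilde\Lambda$. The symplectic transformation acts trivially on the normal bundle of $\tilde\Lambda$, which is dual to its tangent bundle. So $\sigma_1(S)$ vanishes to second order on $\tilde\Lambda$. Since $S^*=-S$, the term of order $0$ in $S$ is
$$\tfrac12\Big(\sum_b\partial_{x_b}\partial_{\xi_b}+\partial_t\partial_\tau\Big)\sigma_1(S).$$
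It vanishes on $\tilde\Lambda$, because $\partial_{x_b}$ and $\partial_\tau$ are tangent to $\tilde\Lambda$. This proves the claim.

Now (6), with $R_k,U_k\in\mathcal E_k$, defines the unique $U=\sum U_m\in1+\mathcal B_{>0}$ with $\Phi(\theta)=U\theta U^{-1}$. For $P\in\mathcal E_k$, the element $U^{-1}\Phi(P)U$ lies in $P+\mathcal B_{>k}$ and has eigenvalue $k$ under $[\theta,\cdot\,]$. So it equals $P$. By the uniqueness of the embedding, $\Phi=\operatorname{Ad}(U)$ on $\mathcal E$.

*The standard module.* The half-forms on $L\setminus\Lambda$ killed by $\theta$ are $f(x)\sqrt{dx\wedge dt/t}$, and $dx\wedge dt/t$ does not depend on the choice of $t$. Hence $\mathcal E_0$ acts on $\sqrt{\Omega_\Lambda}$, with $\theta$ acting by zero. Consider the twisted module $\mathcal E\otimes_{\mathcal E_0}\sqrt{\Omega_\Lambda}$, with lattice $\mathcal E(0)\cdot\sqrt{\Omega_\Lambda}$. Locally it is $\mathcal E/(\mathcal E\theta+\sum\mathcal E\partial_a)$.

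Division by $\hbar\theta=t-\hbar/2$ (the division theorem of [SKK]) gives $\mathcal E(0)=\mathcal W(0)\oplus\mathcal E(0)\hbar\theta$. So locally the module and its lattice are the $M$ and $M(0)$ of §3, with
$$t\cdot h(x)\hbar^p=(p+\tfrac12)\,h(x)\hbar^{p+1}.$$
The ring $\mathcal B$ acts on the completion $\mathcal O_\Lambda((\hbar))$, and by (9) this extends the action of $\mathcal E$.

*Growth and gluing.* We now have
$$R_k=\sum_{q+l+|\alpha|=k+1}r_{ql\alpha}(x)\,t^q\,\partial^\alpha\hbar^{l+|\alpha|-1},\qquad|r_{ql\alpha}|\le A^{k+1}l!.$$
In computing the coefficient of $\hbar^N$ in $Uf$, one applies $R_k$ only to terms $h\hbar^p$ with $0\le p\le N-k$. There $t^q$ contributes a scalar of modulus at most $N^q$. So (7) holds for these terms, with $\|h\hbar^p\|_m=\|h\|_m$ and with $n+2$ in place of $n+1$ in $C$. The rest of the proof of Lemma 4 applies to $U_m(f_{N-m}\hbar^{N-m})$ without change.

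Finally, uniqueness gives (8), and the $U_{ij}$ glue the standard modules and their lattices as in §6. ∎
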